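# A short proof of the Huang–Zheng broadcast coupling theorem, with the sharp number of letters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Zheng proved that the linear information coupling problem for a $K$-receiver broadcast channel has a single-letter optimum with at most $K$ auxiliary values. They also proved that a binary auxiliary variable attains the optimum with $K$ letters, and with one letter if $K=2$. We derive all of this from two short lemmas: an induction using Pythagoras' theorem, and a dimension count. The same proof replaces $K$ by a number smaller than $\sqrt{2K}$, which we show is best possible. This corrects the last clause of their theorem, which says that $K$ letters can be necessary.

## 1. The problem and the results

### Setting

Vectors and matrices are real, and $\|\cdot\|$ is the Euclidean or Frobenius norm. Let $P$ be a strictly positive distribution on a finite set $\mathcal X$ with $|\mathcal X|\ge2$. Put

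$$e=\big(\sqrt{P(x)}\big)_{x\in\mathcal X},\qquad H_n=(e^{\otimes n})^\perp\subset(\mathbb R^{\mathcal X})^{\otimes n},\qquad H=H_1 .$$

For $h\in H$ and $1\le t\le n$, write

$$h^{[t]}=e^{\otimes(t-1)}\otimes h\otimes e^{\otimes(n-t)}\in H_n .$$

Let $W$ be a channel with input distribution $P$ and output distribution $P_Y$, with outputs of probability zero discarded. Its *divergence transition matrix* (DTM) is

$$B(y,x)=W(y|x)\,e(x)/\sqrt{P_Y(y)} .$$

Given the DTMs $B_1,\dots,B_K$ of $K$ channels, define

$$\lambda_n=\sup\Big\{\min_i\sum_u p_u\|B_i^{\otimes n}\psi_u\|^2\ :\ \psi_u\in H_n,\ \sum_u p_u\|\psi_u\|^2=1\Big\},$$

$$\beta_n=\max\Big\{\min_i\|B_i^{\otimes n}\psi\|^2\ :\ \psi\in H_n,\ \|\psi\|=1\Big\}.$$

Here $(p_u)$ ranges over the distributions of a finite auxiliary variable $U$. Finiteness is no restriction, since only the matrix $\sum_u p_u\psi_u\psi_u^T$ matters. The second problem is the case of a binary $U$ with perturbations $\pm\psi$, so $\beta_n\le\lambda_n$. In [1] these quantities are called $\lambda^{(n)}$ and $\lambda_B^{(n)}$.

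### The known theorem

Huang and Zheng [1, Theorem 1], following their announcement [2], state:

- **(a)** $\lambda_n$ has an optimizer in which every $\psi_u$ has the product form $h^{[t]}$.
- **(b)** $\lambda_n=\lambda_1$, and at most $K$ values of $U$ are needed.
- **(c)** $\sup_n\beta_n=\beta_1$ if $K=2$, and $\sup_n\beta_n=\beta_K$ if $K>2$. For $K>2$, one letter does not suffice in general.

Their part (c) also asserts that, for $K>2$, some channels satisfy "$\lambda^{(K)}>\lambda^{(K-1)}$". Read literally, this contradicts (b), so the intended claim is $\beta_K>\beta_{K-1}$. **That claim is false for every $K>2$.** We prove (a), (b) and (c) as listed above, and replace the false claim by a sharp one.

### Results

Let $r$ be the largest integer with $r(r+1)/2\le K$ and $r\le\dim H$. Explicitly,

$$r=\min\left\{\left\lfloor\frac{\sqrt{8K+1}-1}{2}\right\rfloor,\ |\mathcal X|-1\right\}.$$

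By compactness, the following maximum exists:

$$\lambda=\max\Big\{\min_i\sum_{u=1}^r\|B_ih_u\|^2\ :\ h_u\in H,\ \sum_{u=1}^r\|h_u\|^2=1\Big\}.\tag{1}$$

**Theorem 1.** *Let $h_1,\dots,h_r$ attain (1).*

1. *For every $n$ we have $\lambda_n=\lambda$. It is attained by $U$ uniform on $\{1,\dots,r\}$ and $\psi_u=\sqrt r\,h_u^{[t_u]}$, for any positions $t_u$.*
2. *For every $n\ge r$ we have $\beta_n=\lambda$. It is attained by $\psi=\sum_{u=1}^r h_u^{[u]}$.*

**Theorem 2.** *For every $P$ and $K$, there are $K$ binary-output channels for which $\beta_n<\lambda$ whenever $n<r$, and every optimizer of $\lambda_1$ uses at least $r$ values of $U$.*

We always have $r\le K$, and $r=1$ when $K=2$. Theorem 1 therefore gives (a), (b) and both equalities in (c). If $K\ge3$ and $|\mathcal X|\ge3$, then $r\ge2$, so Theorem 2 gives the last sentence of (c).

Moreover $r\le K-1$ for all $K\ge2$. Hence $\beta_{K-1}=\beta_K$ for all channels, which refutes the additional claim.

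### What is new, and credit

The only earlier proof of (a)–(c) that I know is in [1, Appendix B], where it is written out for $K=2$. It has four parts:

- It lengthens the block to make the perturbations orthogonal.
- It expands them in two singular bases and follows the change of basis through $n$-fold sums.
- It proves a sparsity lemma for diagonal quadratic programs.
- It obtains one-letter optimality for two receivers by a separate argument, with cases according to the alphabet size.

Below, Lemma 3 replaces the first two parts and Lemma 4 replaces the last two. The proof treats all $K$ at once and never diagonalizes a channel. It uses no duality, minimax or Carathéodory theorem.

Both underlying ideas have precedents. Lemma 3 is a form of the variance decomposition used to tensorize maximal correlation, a result of Witsenhausen [3]; see also [4]. The decomposition in [1] is a version of it in singular coordinates. Lemma 4 is the rank reduction of Barvinok [5] and Pataki [6], and we prove it in full. The semidefinite view of max–min problems such as (1) is standard in multicast beamforming [7]. As I recall, Makur [8] also takes this view of the single-letter coupling problem.

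The contributions here are the short proof, the sharp value $r$ for this problem, and the resulting correction.

## 2. Proof of Theorem 1

Call a matrix $B$ *admissible* if $B^TBe=e$ and $B$ is a contraction, meaning $\|Bv\|\le\|v\|$ for all $v$. The identity is admissible. So is every DTM: we have $Be=\sqrt{P_Y}$ and $B^T\sqrt{P_Y}=e$, and Cauchy–Schwarz gives

$$(Bv)(y)^2\le\sum_xW(y|x)v(x)^2,$$

which we sum over $y$.

If $B$ is admissible, then $\langle Be,Bv\rangle=\langle e,v\rangle$ for all $v$. Thus

$$\|Be\|=1\qquad\text{and}\qquad Be\perp BH.\tag{2}$$

The first lemma replaces an $n$-letter vector by a list of one-letter vectors that is at least as good for every receiver.

**Lemma 3.** *For each $\psi\in H_n$ there is a finite list of vectors $h_j\in H$ such that*

$$\sum_j\|h_j\|^2=\|\psi\|^2,\qquad \sum_j\|Bh_j\|^2\ge\|B^{\otimes n}\psi\|^2\quad\text{for all admissible }B .$$

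*Proof.* We induct on $n$. For $n=1$ take the list $(\psi)$. For $n>1$, split the first tensor factor as $\mathbb Re\oplus H$ to write

$$\psi=e\otimes\psi'+\sum_z h_z\otimes\delta_z ,$$

where $h_z\in H$ and $(\delta_z)$ is the standard basis of the other $n-1$ factors. Then $\psi'\in H_{n-1}$ and $\|\psi\|^2=\|\psi'\|^2+\sum_z\|h_z\|^2$.

Put $C=B^{\otimes(n-1)}$. By (2), and because $I\otimes C$ is a contraction,

$$\|B^{\otimes n}\psi\|^2=\|C\psi'\|^2+\Big\|(I\otimes C)\sum_zBh_z\otimes\delta_z\Big\|^2\le\|C\psi'\|^2+\sum_z\|Bh_z\|^2 .$$

Append the vectors $h_z$ to the list for $\psi'$. ∎

The second lemma shortens the list. We write a list as the columns of a matrix $M$, so that $\|BM\|^2=\sum_j\|Bh_j\|^2$.

**Lemma 4.** *If $M$ has $m>r$ columns in $H$, there is a matrix $N$ with $m-1$ columns in $H$ such that $\|N\|\le\|M\|$ and $\|B_iN\|=\|B_iM\|$ for all $i$.*

*Proof.* There is a nonzero symmetric $m\times m$ matrix $S$ with

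$$\operatorname{tr}(B_iMSM^TB_i^T)=0\qquad(i=1,\dots,K).$$

Indeed, if $m(m+1)/2>K$, there are more unknowns than equations. Otherwise $m>\dim H$, and we take $S=cc^T$ with $c\neq0$ and $Mc=0$.

Choose the sign of $S$ so that $\operatorname{tr}(MSM^T)\ge0$ and $S$ has a positive eigenvalue. This is possible: if $S$ is semidefinite, take it positive semidefinite, and otherwise both $S$ and $-S$ have a positive eigenvalue.

Scale $S$ so that its largest eigenvalue is $1$. Then $I-S$ is positive semidefinite and singular, so $I-S=RR^T$ for some $m\times(m-1)$ matrix $R$. Put $N=MR$. For any matrix $A$,

$$\|AN\|^2=\|AM\|^2-\operatorname{tr}(AMSM^TA^T).$$

Take $A=I$ and $A=B_i$. ∎

**Proof of Theorem 1.** Let $(p_u,\psi_u)$ be feasible for $\lambda_n$. Apply Lemma 3 to each $\sqrt{p_u}\,\psi_u$ and concatenate the lists. Shorten the result by Lemma 4, or pad it with zeros, to get a matrix $N$ with exactly $r$ columns and $\|N\|\le1$. By (1) and homogeneity,

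$$\min_i\sum_up_u\|B_i^{\otimes n}\psi_u\|^2\le\min_i\|B_iN\|^2\le\lambda\|N\|^2\le\lambda .$$

Hence $\beta_n\le\lambda_n\le\lambda$.

Conversely, (2) shows that for admissible $B$ and any $v_1,\dots,v_n\in H$,

$$\Big\|B^{\otimes n}\sum_t v_t^{[t]}\Big\|^2=\sum_t\|Bv_t\|^2 .\tag{3}$$

Taking $B=I$ shows that both choices in Theorem 1 are feasible. Taking $B=B_i$ shows that both have value $\lambda$. ∎

## 3. Proof of Theorem 2

The idea is that $r+1$ equidistant points need $r$ dimensions. We use one receiver for each edge of a regular simplex. For the triangle, this is the geometry of the windmill channel in [1].

**The channels.** Choose an $r$-dimensional subspace $L\subseteq H$, with orthogonal projection $\Pi$. Identify $L$ isometrically with $\{z\in\mathbb R^{r+1}:\sum_az_a=0\}$. For $0\le a<b\le r$, let $g_{ab}\in L$ be the unit vector corresponding to $(\delta_a-\delta_b)/\sqrt2$. Zero-sum vectors satisfy $\sum_{a<b}(z_a-z_b)^2=(r+1)\|z\|^2$, so

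$$\operatorname*{avg}_{a<b}\ \langle g_{ab},h\rangle^2=\|\Pi h\|^2/r\qquad(h\in H).\tag{4}$$

Let $\sigma=\min_xe(x)\in(0,1)$, and define channels with outputs $\pm$ by

$$W_{ab}(\pm|x)=\tfrac12\big(1\pm\sigma g_{ab}(x)/e(x)\big).$$

There are $r(r+1)/2\le K$ of them; repeat one if necessary to get $K$. Each has uniform output because $g_{ab}\perp e$. Its DTM therefore has rows $(e\pm\sigma g_{ab})^T/\sqrt2$, and

$$B_{ab}^TB_{ab}=ee^T+\sigma^2g_{ab}g_{ab}^T .\tag{5}$$

**Optimal lists have rank at least $r$.** Let $M$ have columns in $H$, with $\|M\|=1$. By (5), $\|B_{ab}M\|^2=\sigma^2\|M^Tg_{ab}\|^2$. By (4), the average of these numbers is at most $\sigma^2/r$. They all equal $\sigma^2/r$ when the columns of $\sqrt r\,M$ form an orthonormal basis of $L$. Thus $\lambda=\sigma^2/r$.

Now suppose $\min_{a<b}\|B_{ab}M\|^2=\lambda$. The bound on the average forces $\|M^Tg_{ab}\|^2=1/r$ for all $a<b$. Put $q_a=M^Tg_{0a}$ for $1\le a\le r$. Since $g_{ab}=g_{0b}-g_{0a}$, we get

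$$\|q_a\|^2=\|q_a-q_b\|^2=1/r\qquad(a\ne b).$$

The Gram matrix of the $q_a$ is then $(I+\mathbf 1\mathbf 1^T)/(2r)$, which is nonsingular. So $\operatorname{rank}M\ge r$. Applied to the matrix with columns $\sqrt{p_u}\,\psi_u$, this proves the claim about $U$.

**Fewer than $r$ letters do not suffice.** Suppose a unit vector $\psi\in H_n$ has value $\lambda$. Put

$$D=ee^T+\sigma(I-ee^T),\qquad C_{ab}=ee^T+g_{ab}g_{ab}^T,\qquad\phi=D^{\otimes n}\psi\in H_n .$$

The orthogonal projections $C_{ab}$ are admissible, and (5) says that $B_{ab}^TB_{ab}=(C_{ab}D)^T(C_{ab}D)$. Applying Lemma 3 to $\phi$ and then (4) gives

$$\frac{\sigma^2}{r}\le\operatorname*{avg}_{a<b}\|B_{ab}^{\otimes n}\psi\|^2=\operatorname*{avg}_{a<b}\|C_{ab}^{\otimes n}\phi\|^2\le\frac{\|\phi\|^2}{r}.$$

Thus $\|D^{\otimes n}\psi\|\ge\sigma$. On $H_n$, the symmetric operator $D^{\otimes n}$ has eigenvalues $\sigma>\sigma^2>\dots>\sigma^n$, and its $\sigma$-eigenspace consists of the sums $\sum_{t=1}^nv_t^{[t]}$ with $v_t\in H$. So $\psi$ is such a sum. By (3), $v_1,\dots,v_n$ is an optimal list, and hence $n\ge r$. ∎

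**Example.** In the three-receiver windmill channel of [1], $H$ is a plane and $\|B_ih\|^2=\sigma_1^2\langle g_i,h\rangle^2$ for unit vectors $g_i\in H$. That paper reaches the value $\sigma_1^2/2$ with three letters. For any orthonormal basis $v_1,v_2$ of $H$, the two-letter vector $(v_1\otimes e+e\otimes v_2)/\sqrt2$ already reaches it, by (3).

## 4. Two complements

### Preserving the input marginal

Theorem 1 of [1] omits the constraint $\sum_up_u\psi_u=0$, although the coupling problem behind it includes that constraint. Imposing it costs at most one extra value of $U$.

Let $M=[h_1\ \cdots\ h_r]$ attain (1). Let $Q$ be an $r\times(r+1)$ matrix whose rows form an orthonormal basis of the zero-sum hyperplane. The columns $h'_0,\dots,h'_r$ of $MQ$ sum to zero, and $\|AMQ\|=\|AM\|$ for every $A$. So a uniform $U$ with $\psi_u=\sqrt{r+1}\,(h'_u)^{[1]}$ is optimal, has product form and satisfies the constraint.

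For $K\ge2$ we have $r+1\le\min\{K,|\mathcal X|\}$, so (a) and (b) also hold under this constraint. For the channels of Theorem 2 with $n=1$, all $r+1$ values are needed, because the columns $\sqrt{p_u}\,\psi_u$ have rank at least $r$ and are linearly dependent.

### The multiple-access theorem

Lemma 3 also proves the other theorem of Huang and Zheng [1, Theorem 2]. Let $B_1,\dots,B_k$ be DTMs with input vectors $e_i=\sqrt{P_{X_i}}$ and a common output vector $w=\sqrt{P_Y}$, all on alphabets of size at least two. Let $s_n$ be the second singular value of $G_n=[B_1^{\otimes n}\ \cdots\ B_k^{\otimes n}]$.

**Corollary 5.** *For all $n$ we have $s_n=s_1$. If $s_1>0$, every right singular vector $\psi=(\psi_1,\dots,\psi_k)$ of $G_1$ for $s_1$ that is orthogonal to the top singular vector $(e_1,\dots,e_k)$ satisfies $\psi_i\perp e_i$ for all $i$. If $s_1=0$, the singular vector can be chosen to satisfy this.*

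*Proof.* Each $B_i^T$ is admissible with $w$ in place of $e$. So $G_nG_n^T=\sum_i(B_iB_i^T)^{\otimes n}$ has largest eigenvalue $k$, with eigenvector $w^{\otimes n}$. For a unit vector $\phi\perp w^{\otimes n}$, Lemma 3 gives vectors $h_j\perp w$ with

$$\|G_n^T\phi\|^2=\sum_i\|(B_i^T)^{\otimes n}\phi\|^2\le\sum_j\|G_1^Th_j\|^2\le s_1^2\sum_j\|h_j\|^2=s_1^2 .$$

Thus $s_n\le s_1$. Vectors of the form $h\otimes w^{\otimes(n-1)}$ give the reverse inequality.

Next, $s_1^2\psi_i=B_i^TG_1\psi$, so

$$s_1^2\langle\psi_i,e_i\rangle=\langle G_1\psi,w\rangle=\sum_j\langle\psi_j,e_j\rangle=0 .$$

This settles the case $s_1>0$. If $s_1=0$, every vector orthogonal to $(e_1,\dots,e_k)$ lies in the kernel of $G_1$, so any unit vector with all $\psi_i\perp e_i$ will do. ∎
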